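# A short proof of the Du–Rui Morita equivalence for Ariki–Koike algebras

Claude

*Autonomous unpublished manuscript*

Let $W=C_m\wr\mathfrak S_r$, and let $F$ be a field with $m$ distinct $m$-th roots of unity. The group algebra of the "bottom" $C_m^r$ of $W$ is spanned by orthogonal idempotents, one for each word of length $r$ in the letters $1,\dots,m$. The symmetric group permutes these idempotents, and the corner of $FW$ at a sorted word is the group algebra of a Young subgroup. Hence
$$FW\cong\bigoplus_{\lambda}M_{d_\lambda}(F\mathfrak S_\lambda),\tag1$$
where $\lambda$ runs over the compositions of $r$ with $m$ parts and $d_\lambda=[\mathfrak S_r:\mathfrak S_\lambda]$.

Du and Rui [DR, (4.14)] proved a deformed version of the resulting Morita equivalence, extending the type $B$ theorem of Dipper and James [DJ]. It applies to an Ariki–Koike algebra $\mathbf H$ over an integral domain in which a certain polynomial $f_{m,r}$ in the parameters is invertible. Their projective generator is a sum of explicit right ideals $v_{\mathbf a}\mathbf H$. Most of their work goes into finding bases and exact sequences which show that these ideals are projective.

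We show that the argument for (1) works for $\mathbf H$ itself, over any commutative ring. The obstacle is that the parameters may lie in a single $q$-orbit, so that an eigenvalue of a Jucys–Murphy element does not determine a letter. A *joint* eigenvalue does, however, determine a word: its coordinates fall into clusters, each containing exactly one parameter. This gives idempotents indexed by words, and $v_{\mathbf a}\mathbf H$ turns out to be generated by the idempotent of a sorted word. The only substantial facts we quote are the Ariki–Koike basis theorem and the correspondence between idempotents and open-and-closed subsets of a prime spectrum.

The plan is as follows. In §1 we record a lemma on words. In §2 we attach a word to each joint eigenvalue, and in §3 we construct the idempotents and compute their corners. The theorem is proved in §4, where we also explain how its statement on indecomposable projectives must be read over a general ring. In §5 the same argument gives the theorem of Dipper and Mathas.

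Several other proofs are known. Dipper and Mathas [DM] obtained a more general equivalence over any commutative ring by adapting the cellular basis of $\mathbf H$. The matrix form of the theorem comes from the work of Hu–Stoll [HS] and Sawada–Shoji [SS] on tensor space and modified Ariki–Koike algebras. Closest to our approach are two proofs over fields. Hu and Zhou [HZ] use an equivalence between blocks of affine Hecke algebras. Rostam [Ro, §3.4] combines the Brundan–Kleshchev isomorphism with a decomposition theorem for disconnected quivers (see also [PR]).

The method of turning idempotents and intertwiners into a matrix algebra goes back to Lusztig's first reduction theorem [Lu, §8]. Moving an eigenvalue with intertwiners, as in (2.5), is also a standard device (cf. [Kl, §7.1]). What we add is the colouring by clusters, its use over an arbitrary ring, and the resulting identification of $v_{\mathbf a}\mathbf H$. No cellular basis, tensor space, quiver Hecke algebra or braid relation for intertwiners is needed.

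In what follows $R$ is any commutative ring with $1$, and $q,u_1,\dots,u_m\in R$ with $q$ a unit. Modules are right modules.

## 1. Words

Let $I(m,r)$ be the set of words $\mathbf i=(i_1,\dots,i_r)$ with $1\le i_k\le m$, and $\Lambda(m,r)$ the set of compositions of $r$ with $m$ non-negative parts. The *weight* $\operatorname{wt}(\mathbf i)\in\Lambda(m,r)$ records how often each letter occurs. The group $\mathfrak S_r$, with generators $s_k=(k,k+1)$, acts on $r$-tuples from the right: $w$ moves the entry in place $k$ to place $(k)w$. There are $d_\lambda$ words of weight $\lambda$, and they form one orbit.

**(1.1) Notation.** For $\lambda\in\Lambda(m,r)$ put $a_c=\lambda_1+\dots+\lambda_c$ and $\mathbf a=[a_0,\dots,a_m]$. As in [DR], the set of these sequences is written $\Lambda[m,r]$, and we put $d_{\mathbf a}=d_\lambda$. Let $\mathbf i^+$ and $\mathbf i^-$ be the weakly increasing and the weakly decreasing word of weight $\lambda$. Thus
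$$i^+_k=c\iff a_{c-1}<k\le a_c,\qquad i^-_k=c\iff r-a_c<k\le r-a_{c-1}.$$
The stabilizer of $\mathbf i^+$ is the Young subgroup $\mathfrak S_\lambda$. Define $w_{\mathbf a}\in\mathfrak S_r$ by $(a_{c-1}+l)w_{\mathbf a}=r-a_c+l$ for $1\le l\le\lambda_c$. Then $\mathbf i^+w_{\mathbf a}=\mathbf i^-$.

**(1.2) Lemma.** *(a) There is exactly one pair of words $(\mathbf i,\mathbf j)$ of equal weight such that, for every $c$, the letter $c$ is absent from the first $a_{c-1}$ places of $\mathbf i$ and from the first $r-a_c$ places of $\mathbf j$. It is $(\mathbf i^+,\mathbf i^-)$.*

*(b) Let $w_{\mathbf a}=s_{k_1}\cdots s_{k_N}$ be reduced. There is exactly one sequence $\mathbf i^+=\mathbf j_0,\dots,\mathbf j_N=\mathbf i^-$ with $\mathbf j_t\in\{\mathbf j_{t-1},\mathbf j_{t-1}s_{k_t}\}$ for all $t$. Each of its steps exchanges two different letters.*

*Proof.* (a) The conditions say that $i_k\le i_k^+$ and $j_k\ge i_k^-$ for all $k$. Since $\sum i_k=\sum j_k$ and $\sum i^+_k=\sum i^-_k$, all these inequalities are equalities.

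(b) Such a sequence exists because $\mathbf i^+w_{\mathbf a}=\mathbf i^-$. The word $\mathbf i^+$ has no inversions, while $\mathbf i^-$ has $\sum_{c<d}\lambda_c\lambda_d=l(w_{\mathbf a})=N$. A step creates at most one inversion, so every step must create one. $\square$

## 2. Intertwiners and colours

The Ariki–Koike algebra $\mathbf H=\mathbf H_m^r$ is the $R$-algebra with generators $T_0,\dots,T_{r-1}$ and relations
$$\begin{gathered}(T_0-u_1)\cdots(T_0-u_m)=0,\qquad T_0T_1T_0T_1=T_1T_0T_1T_0,\\ (T_k-q)(T_k+1)=0,\qquad T_kT_{k+1}T_k=T_{k+1}T_kT_{k+1}\qquad(k\ge1),\\ T_kT_l=T_lT_k\qquad(|k-l|\ge2).\end{gathered}\tag{2.1}$$
Put $L_1=T_0$ and $L_{k+1}=q^{-1}T_kL_kT_k$. By [AK, (3.3), (3.10)], the $L_j$ commute with each other, $T_k$ commutes with $L_j$ for $j\ne k,k+1$, and
$$\{L_1^{c_1}\cdots L_r^{c_r}T_w\mid 0\le c_j<m,\ w\in\mathfrak S_r\}\tag{2.2}$$
is an $R$-basis of $\mathbf H$. The $T_w$ with $w\in\mathfrak S_\lambda$ are a basis of the Hecke algebra $\mathcal H(\mathfrak S_\lambda)$.

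Let $A$ be the commutative subalgebra generated by the $L_j$. Write $A=P/J$, where $P=R[X_1,\dots,X_r]$ and $f\in P$ maps to $f(L)=f(L_1,\dots,L_r)$. The group $\mathfrak S_r$ acts on $P$ by $X_j^w=X_{(j)w}$. From now on $T_k$ always has $k\ge1$. The usual intertwiners are
$$\Phi_k=(L_{k+1}-L_k)T_k-(q-1)L_{k+1}.$$

**(2.3) Lemma.** *For $f\in P$ we have*

*(a) $f(L)T_k-T_kf^{s_k}(L)\in A$;*

*(b) $f(L)\Phi_k=\Phi_kf^{s_k}(L)$;*

*(c) $\Phi_k^2=(qL_k-L_{k+1})(qL_{k+1}-L_k)$.*

*Proof.* Write $x,y,T,\Phi$ for $L_k,L_{k+1},T_k,\Phi_k$. From $qy=TxT$ and $T^2=(q-1)T+q$ we get
$$Tx=yT-(q-1)y,\qquad Ty=xT+(q-1)y.$$
Hence $\Phi x=y\Phi$ and $\Phi y=x\Phi$. So (a) and (b) hold for the variables, and they pass to sums and products. Finally $\Phi T=q(y-x)-(q-1)xT$, whence
$$\Phi^2=(x-y)\Phi T-(q-1)x\Phi=(q-1)^2xy-q(y-x)^2=(qx-y)(qy-x).\qquad\square$$

The ideal $J$ need not be stable under $\mathfrak S_r$, so we also use the ring
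$$B=P\Big/\bigcap_{w\in\mathfrak S_r}J^w.$$
It carries an action of $\mathfrak S_r$ and maps onto $A$.

A *point* of a quotient of $P$ is a tuple $z\in K^r$ at which the defining ideal vanishes, where $K$ is any $R$-algebra which is a field. The prime ideals of the quotient are the kernels of evaluation at its points. A prime ideal containing a finite intersection of ideals contains one of them. Therefore the points of $B$ are exactly the permutations of the points of $A$.

For a point $z$, let $\Gamma(z)$ be the graph on $\{1,\dots,r\}$ in which distinct vertices $k,l$ are joined if $z_k\in\{q^{-1}z_l,\,z_l,\,qz_l\}$. Until the end of §4 we assume that
$$f_{m,r}=\prod_{1\le c<d\le m}\ \prod_{|t|<r}(q^tu_c-u_d)\quad\text{is a unit in }R.\tag{2.4}$$

**(2.5) Lemma.** *Let $z$ be a point of $B$. For each connected component of $\Gamma(z)$ there is exactly one $c$ such that $z_k=u_c$ for some vertex $k$ of that component.*

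*Proof.* After a permutation, $z$ is a point of $A$. We claim that if $k$ and $k+1$ are not joined, then $zs_k$ is also a point of $A$. Indeed, for $f\in J$ we have $0=\Phi_kf(L)\Phi_k=\Phi_k^2f^{s_k}(L)$, so
$$(qX_k-X_{k+1})(qX_{k+1}-X_k)f^{s_k}\in J.$$
The first two factors are non-zero at $z$. Hence $f(zs_k)=f^{s_k}(z)=0$, as claimed.

Now let $k$ be the smallest vertex of a component. It is joined to none of $1,\dots,k-1$. By the claim we may move $z_k$ to the left, one place at a time, and obtain a point of $A$ with first coordinate $z_k$. Since $\prod_c(X_1-u_c)\in J$, we get $z_k=u_c$ for some $c$.

If $u_c$ and $u_d$ occur in the same component, a path with fewer than $r$ edges gives $u_d=q^tu_c$ in $K$ with $|t|<r$. Then $c=d$ by (2.4). $\square$

**(2.6) Definition.** The *colour* of a vertex of $\Gamma(z)$ is the number $c$ attached to its component by (2.5). The colours of $1,\dots,r$ form a word $\operatorname{col}(z)\in I(m,r)$. Clearly $\operatorname{col}(zw)=\operatorname{col}(z)w$.

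The colour of $k$ does not depend on $z_k$ alone. For example, let $R$ be a field and $m=r=2$, with $q$ of infinite order and $u_2=q^2u_1\neq0$. Two of the one-dimensional representations of $\mathbf H$ give the points $(u_1,qu_1)$ and $(u_2,qu_1)$, whose words are $(1,1)$ and $(2,2)$.

## 3. Idempotents

Recall that each open-and-closed subset of the spectrum of a commutative ring is the non-vanishing locus of a unique idempotent [St, Tag 00EE]. In particular, a finite partition of the spectrum into closed sets gives orthogonal idempotents with sum $1$.

**(3.1) Proposition.** *There are orthogonal idempotents $e_{\mathbf i}\in A$, for $\mathbf i\in I(m,r)$, with sum $1$ and the following properties.*

*(a) $e_{\mathbf i}\Phi_k=\Phi_ke_{\mathbf is_k}$ and $e_{\mathbf i}T_k-T_ke_{\mathbf is_k}\in A$.*

*(b) If $i_k\ne c$, then $e_{\mathbf i}(L_k-u_c)$ is a unit of $e_{\mathbf i}A$. If $i_k\ne i_{k+1}$, then so are $e_{\mathbf i}(L_{k+1}-L_k)$ and $e_{\mathbf i}\Phi_k^2$.*

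*Proof.* The vertex $k$ has colour $c$ exactly when $z$ satisfies one of the finitely many systems
$$z_{k}=q^{t_1}z_{k_1},\quad z_{k_1}=q^{t_2}z_{k_2},\quad\dots,\quad z_{k_n}=u_c\qquad(0\le n<r,\ |t_j|\le1),$$
where $k_0=k$. So each condition $\operatorname{col}(z)=\mathbf i$ defines a closed subset of $\operatorname{Spec}B$, and by (2.5) these subsets form a partition.

Let $E_{\mathbf i}\in B$ be the corresponding idempotents, and $e_{\mathbf i}$ their images in $A$. Since $\operatorname{col}$ is equivariant, uniqueness gives $E_{\mathbf i}^{s_k}=E_{\mathbf is_k}$. Now (a) follows by applying (2.3) to a polynomial representing $E_{\mathbf i}$.

An element of $e_{\mathbf i}A$ is a unit if it is non-zero at every point $z$ of $A$ with $\operatorname{col}(z)=\mathbf i$. At such a point, $z_k=u_c$ implies $i_k=c$, and vertices of different colours are not joined. With (2.3)(c), this proves (b). $\square$

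Call $x\in e_{\mathbf i}\mathbf He_{\mathbf j}$ *invertible* if left multiplication by $x$ is a bijection $e_{\mathbf j}\mathbf H\to e_{\mathbf i}\mathbf H$. Units of $e_{\mathbf i}A$ are invertible, and so are composites of invertible elements.

**(3.2) Lemma.** *(a) We have $e_{\mathbf i}T_ke_{\mathbf j}=0$ unless $\mathbf j\in\{\mathbf i,\mathbf is_k\}$. Consequently $e_{\mathbf i}$ commutes with $T_k$ if $i_k=i_{k+1}$, and $e_{\mathbf i}\mathbf He_{\mathbf j}=0$ unless $\operatorname{wt}(\mathbf i)=\operatorname{wt}(\mathbf j)$.*

*(b) If $i_k\ne i_{k+1}$, then $e_{\mathbf i}T_ke_{\mathbf is_k}$ is invertible. Consequently $e_{\mathbf i}\mathbf H\cong e_{\mathbf j}\mathbf H$ whenever $\operatorname{wt}(\mathbf i)=\operatorname{wt}(\mathbf j)$.*

*(c) If the letter $c$ first occurs in $\mathbf i$ at place $k$, then $e_{\mathbf i}(L_k-u_c)=0$.*

*Proof.* (a) Multiply the second relation of (3.1)(a) by $e_{\mathbf i}$ on the left and by $e_{\mathbf j}$ on the right. This gives the first assertion. If $i_k=i_{k+1}$, it follows that $e_{\mathbf i}T_k=e_{\mathbf i}T_ke_{\mathbf i}=T_ke_{\mathbf i}$. It also follows that the sum of the $e_{\mathbf i}$ of a given weight commutes with all $T_k$. This sum lies in $A$, so it is central.

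(b) Put $\mathbf j=\mathbf is_k$. Left multiplication by $\Phi_k$ maps $e_{\mathbf j}\mathbf H$ to $e_{\mathbf i}\mathbf H$ and back, and both composites are bijective by (3.1)(b). So
$$e_{\mathbf i}\Phi_ke_{\mathbf j}=(L_{k+1}-L_k)\,e_{\mathbf i}T_ke_{\mathbf j}$$
is invertible. Now cancel the unit $e_{\mathbf i}(L_{k+1}-L_k)$.

(c) For $k=1$, cancel the units $e_{\mathbf i}(L_1-u_d)$, $d\ne c$, in the relation $e_{\mathbf i}\prod_d(L_1-u_d)=0$. For $k>1$, the letter $c$ first occurs in $\mathbf is_{k-1}$ at place $k-1$. By induction,
$$e_{\mathbf i}(L_k-u_c)\Phi_{k-1}^2=\Phi_{k-1}\,e_{\mathbf is_{k-1}}(L_{k-1}-u_c)\,\Phi_{k-1}=0.$$
Since $i_{k-1}\ne i_k$, we may cancel $e_{\mathbf i}\Phi_{k-1}^2$. $\square$

For $\lambda\in\Lambda(m,r)$ put $e_\lambda=e_{\mathbf i^+}$. By (3.2)(a), $e_\lambda$ commutes with $\mathcal H(\mathfrak S_\lambda)$.

**(3.3) Proposition.** *The algebra homomorphism $\mathcal H(\mathfrak S_\lambda)\to e_\lambda\mathbf He_\lambda$, $h\mapsto e_\lambda h$, is surjective.*

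*Proof.* Let $D$ be its image. If $\lambda_c>0$ and $k=a_{c-1}+1$, then $e_\lambda L_k=u_ce_\lambda\in D$ by (3.2)(c). The formula $L_{k+1}=q^{-1}T_kL_kT_k$, for $s_k\in\mathfrak S_\lambda$, puts the remaining $e_\lambda L_k$ in $D$. Thus $e_\lambda A\subseteq D$.

Let $F_n=\sum_{l(w)\le n}AT_w$, with $F_{-1}=0$. By (2.3)(a), $F_n$ contains every product of elements of $A$ and at most $n$ of the $T_k$. Moving $e_\lambda$ across a reduced expression of $w$ by (3.1)(a), we find
$$e_\lambda T_w\in T_we_{\mathbf i^+w}+F_{l(w)-1}.$$
If $w\notin\mathfrak S_\lambda$, then $e_{\mathbf i^+w}e_\lambda=0$, so $e_\lambda T_we_\lambda\in e_\lambda F_{l(w)-1}e_\lambda$. If $w\in\mathfrak S_\lambda$, then $e_\lambda T_we_\lambda\in D$. By induction, $e_\lambda F_ne_\lambda\subseteq D$ for all $n$. Finally, $F_n=\mathbf H$ for large $n$ by (2.2). $\square$

## 4. The Morita equivalence

For $\mathbf a\in\Lambda[m,r]$, the element of [DR, (3.1)] is $v_{\mathbf a}=\pi_{\mathbf a}T_{w_{\mathbf a}}\tilde\pi_{\mathbf a'}$, where
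$$\pi_{\mathbf a}=\prod_{c=1}^m\ \prod_{k=1}^{a_{c-1}}(L_k-u_c),\qquad\tilde\pi_{\mathbf a'}=\prod_{c=1}^m\ \prod_{k=1}^{r-a_c}(L_k-u_c).$$
For $\mathbf a\in\Lambda[m,r_1]$ with $r_1\le r$, the element $v_{\mathbf a}$ is defined in $\mathbf H_m^{r_1}\subseteq\mathbf H$. Here $\mathbf H_m^0=R$, and $v_{\mathbf a}=1$ if $r_1=0$.

**(4.1) Proposition.** *If $\mathbf a\in\Lambda[m,r]$ corresponds to $\lambda$, then $v_{\mathbf a}$ is an invertible element of $e_{\mathbf i^+}\mathbf He_{\mathbf i^-}$. In particular, $v_{\mathbf a}\mathbf H=e_\lambda\mathbf H$.*

*Proof.* Write
$$v_{\mathbf a}=\sum_{\mathbf i,\mathbf j}(\pi_{\mathbf a}e_{\mathbf i})\,(e_{\mathbf i}T_{w_{\mathbf a}}e_{\mathbf j})\,(e_{\mathbf j}\tilde\pi_{\mathbf a'}).$$
By (3.2)(a) and (c), a term vanishes unless $(\mathbf i,\mathbf j)$ satisfies the conditions of (1.2)(a). So only the term $(\mathbf i^+,\mathbf i^-)$ remains. Its two outer factors are units by (3.1)(b).

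In the middle factor, write $T_{w_{\mathbf a}}=T_{k_1}\cdots T_{k_N}$ and insert $1=\sum e_{\mathbf j}$ between consecutive generators. By (3.2)(a) and (1.2)(b), only one product survives:
$$e_{\mathbf i^+}T_{w_{\mathbf a}}e_{\mathbf i^-}=(e_{\mathbf j_0}T_{k_1}e_{\mathbf j_1})\cdots(e_{\mathbf j_{N-1}}T_{k_N}e_{\mathbf j_N}).$$
Each factor on the right is invertible by (3.2)(b). $\square$

We can now prove the theorem of Du and Rui, without their assumption that $R$ is a domain.

**(4.2) Theorem.** *Let $\mathbf H=\mathbf H_m^r$ be the Ariki–Koike algebra over a commutative ring $R$ in which $f_{m,r}$ is a unit, and let $0\le r_1\le r$.*

*(a) For each $\mathbf a\in\Lambda[m,r_1]$, the right ideal $v_{\mathbf a}\mathbf H$ is generated by an idempotent. In particular, it is projective.*

*(b) There is an isomorphism of right modules*
$$\mathbf H\cong\bigoplus_{\mathbf a\in\Lambda[m,r_1]}(v_{\mathbf a}\mathbf H)^{\oplus d_{\mathbf a}}.$$
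*Hence every finitely generated projective module with local endomorphism ring is isomorphic to a direct summand of some $v_{\mathbf a}\mathbf H$ with $\mathbf a\in\Lambda[m,r_1]$. If $R$ is a field or a complete noetherian local ring, this covers all finitely generated indecomposable projectives.*

*(c) There is an isomorphism of $R$-algebras*
$$\mathbf H\cong\bigoplus_{\lambda\in\Lambda(m,r)}M_{d_\lambda}\big(\mathcal H(\mathfrak S_\lambda)\big).$$
*Hence $\mathbf H$ is Morita equivalent to $\bigoplus_\lambda\mathcal H(\mathfrak S_\lambda)$, with projective generator $\bigoplus_{\mathbf a\in\Lambda[m,r]}v_{\mathbf a}\mathbf H$.*

*Proof.* For $r_1=r$, part (a) is (4.1), and (3.2)(b) gives
$$\mathbf H=\bigoplus_{\mathbf i}e_{\mathbf i}\mathbf H\cong\bigoplus_\lambda(e_\lambda\mathbf H)^{\oplus d_\lambda},\tag{4.3}$$
which is the isomorphism in (b).

For general $r_1$, note that $f_{m,r_1}$ divides $f_{m,r}$, so these results hold for $\mathbf H_m^{r_1}$. The functor $-\otimes_{\mathbf H_m^{r_1}}\mathbf H$ sends $v_{\mathbf a}\mathbf H_m^{r_1}=e\mathbf H_m^{r_1}$, with $e$ idempotent, to $e\mathbf H=v_{\mathbf a}\mathbf H$. This proves (a) and the isomorphism in (b).

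Thus the identity map of a finitely generated projective module is a finite sum of maps, each factoring through some $v_{\mathbf a}\mathbf H$. If the endomorphism ring is local, one of these maps is an automorphism, and the module is a summand of that $v_{\mathbf a}\mathbf H$. Over the rings named in (b), finitely generated indecomposable modules have local endomorphism rings. This completes (b).

For (c), take endomorphism rings in (4.3). By (3.2)(a) we obtain $\mathbf H\cong\bigoplus_\lambda M_{d_\lambda}(e_\lambda\mathbf He_\lambda)$. So (3.3) gives a surjective algebra homomorphism
$$\bigoplus_\lambda M_{d_\lambda}\big(\mathcal H(\mathfrak S_\lambda)\big)\longrightarrow\mathbf H.$$
The left side is $R$-free of rank
$$\sum_\lambda d_\lambda^2\,|\mathfrak S_\lambda|=r!\sum_\lambda d_\lambda=r!\,m^r,$$
and so is the right side, by (2.2). A surjection between free modules of the same finite rank over a commutative ring is bijective. In particular $\operatorname{End}_{\mathbf H}(\bigoplus_\lambda e_\lambda\mathbf H)\cong\bigoplus_\lambda\mathcal H(\mathfrak S_\lambda)$, and (c) follows. $\square$

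**(4.4) Remark.** In [DR, (4.14)(b)] the assertion about summands is made for all indecomposable projectives over a domain. It is deduced there from a recursive form of the decomposition in (4.2)(b). That deduction needs a Krull–Schmidt hypothesis such as the one we have stated, and without one the assertion is false.

To see this, let $R$ be a Dedekind domain with a non-principal ideal $\mathfrak b$. Take $m=r=r_1=2$, $q=u_1=1$ and $u_2=0$, so that $f_{m,r}=1$. Then $\mathbf H$ has the direct factor $M_2(R)$. The only $v_{\mathbf a}\mathbf H$ belonging to this factor corresponds to $R$ under the Morita equivalence. The module corresponding to $\mathfrak b$ is indecomposable and projective, but it is not a summand of any $v_{\mathbf a}\mathbf H$. It is even a summand of $\mathbf H$, since $\mathfrak b\oplus\mathfrak b^{-1}\cong R^2$.

## 5. An application

Giving several parameters the same colour yields the theorem of Dipper and Mathas [DM, Theorem 1.1] in matrix form. For parameters grouped by $q$-orbits over a field, this form is in [Ro, §3.4].

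Let $\{1,\dots,m\}=Q_1\sqcup\dots\sqcup Q_\kappa$ be a partition into non-empty sets. Write $\mathbf H^n(Q_c)$ for the Ariki–Koike algebra with generators $T_0,\dots,T_{n-1}$ and parameters $q$ and $u_b$, $b\in Q_c$, with $\mathbf H^0(Q_c)=R$. We no longer assume (2.4).

**(5.1) Theorem.** *Suppose that $q^tu_b-u_{b'}$ is a unit in $R$ whenever $|t|<r$ and $b,b'$ lie in different sets $Q_c$. Then*
$$\mathbf H\cong\bigoplus_{\lambda\in\Lambda(\kappa,r)}M_{d_\lambda}\big(\mathbf H^{\lambda_1}(Q_1)\otimes\dots\otimes\mathbf H^{\lambda_\kappa}(Q_\kappa)\big).$$

*Proof.* Put $g_c(X)=\prod_{b\in Q_c}(X-u_b)$. Use words in $\kappa$ letters, and replace $X-u_c$ by $g_c(X)$ in (2.5), (3.1) and (3.2). The proofs are unchanged. In particular, $e_\lambda g_c(L_p)=0$ if $\lambda_c>0$ and $p=a_{c-1}+1$.

The elements $e_\lambda L_p,\ e_\lambda T_p,\dots,e_\lambda T_{a_c-1}$ therefore satisfy the relations (2.1) for $\mathbf H^{\lambda_c}(Q_c)$. The four-term relation holds because both sides equal $qe_\lambda L_pL_{p+1}$. The families for different $c$ commute, so we obtain a homomorphism
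$$\bigotimes_c\mathbf H^{\lambda_c}(Q_c)\longrightarrow e_\lambda\mathbf He_\lambda.$$
Its image contains $e_\lambda A$ and $e_\lambda\mathcal H(\mathfrak S_\lambda)$. By the second paragraph of the proof of (3.3), it is surjective. We conclude as in (4.2)(c), since
$$\sum_\lambda d_\lambda^2\prod_c|Q_c|^{\lambda_c}\lambda_c!=r!\sum_\lambda d_\lambda\prod_c|Q_c|^{\lambda_c}=r!\,m^r.\qquad\square$$
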